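\documentclass{amsart}
\usepackage{amssymb,amsmath,amsfonts}

\DeclareMathOperator{\con}{con}
\DeclareMathOperator{\occ}{occ}
\DeclareMathOperator{\var}{var}
\DeclareMathOperator{\ini}{ini}
\DeclareMathOperator{\fin}{fin}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\alt}{alt}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\begin{document}

\title[New limit varieties of monoids]{New limit varieties of monoids and the classification in the aperiodic case}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A limit variety is a minimal non-finitely based variety. We construct an infinite series of finitely generated limit varieties of monoids. It consists of four aperiodic varieties and, for each prime $p$, two varieties of period $p$. We prove that the four aperiodic ones are the only limit subvarieties of the variety to which Gusev and Sapir reduced the search for further aperiodic examples. Together with their reduction, this shows that there are exactly eighteen limit varieties of aperiodic monoids.
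\end{abstract}

\maketitle

\section{Introduction and summary}
\label{introduction}

A variety is \emph{finitely based} when finitely many identities suffice to define it, and \emph{hereditarily finitely based} when this is so for each of its subvarieties. Minimal non-finitely based varieties are known as \emph{limit varieties}. By Zorn's lemma, a list of the limit varieties of some type describes the hereditarily finitely based varieties of that type. For all monoids such a list is out of reach, since periodic groups alone give uncountably many limit varieties~\cite{Kozhevnikov-12}. The work has therefore concentrated on \emph{aperiodic} monoids, those without non-trivial subgroups.

Jackson~\cite{Jackson-05} constructed two limit varieties of aperiodic monoids, and Zhang and Luo~\cite{Zhang-Luo-19} added a third. Gusev~\cite{Gusev-20} then found a finitely generated limit variety $\mathbf J$ that differs from its dual. Further dual pairs are due to Gusev and O.~Sapir~\cite{Gusev-Sapir-22}, to O.~Sapir~\cite{Sapir-23}, and to Gusev, Li and Zhang~\cite{Gusev-Li-Zhang-25}, who found two pairs. Finally, Gusev and O.~Sapir~\cite{Gusev-Sapir-25} gave a fourteenth example and proved that any other one lies in the variety
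$$
\mathbf W_1=\var\{xyx\approx x^2yx\approx xyx^2,\ (xy)^2\approx x^2y^2\}.
$$
Here $\var\Sigma$ is the monoid variety defined by the identities $\Sigma$. They left open whether $\mathbf W_1$ has limit subvarieties. We show that it has exactly four.

Our construction also works in the presence of subgroups. For semigroups, infinite series of finitely generated limit varieties are known~\cite{Sapir-91,Lee-Volkov-11}. For monoids, as far as we know, only finitely many such varieties have been found before. The explicit limit varieties of groups obtained recently in~\cite{Gao-Zhou-26,Groups-26} are not finitely generated, by the Oates--Powell theorem~\cite{Oates-Powell-64}.

To state the results, we introduce the regular languages
\begin{align*}
L_0&=x^+t_1y^+t_2a^+t_3\cdot\{x,y,z\}^*x\{y,z\}^*yz^+a\{a,x,y,z\}^*,\\
L_1&=a^+t_1y^+t_2a^+t_3\cdot\{x,y\}^*yx^+a\{a,x,y\}^*,\\
L_p&=y^+t_1a^+t_2\cdot y(y^p)^*a\{a,y\}^*\qquad(p\text{ is a prime}).
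\end{align*}
Let $\mathbf N_p$ be the variety generated by the syntactic monoid of $L_p$. This monoid is finite because $L_p$ is regular. We write $\overleftarrow{\mathbf V}$ for the dual of a variety $\mathbf V$.

Our main results are the next two theorems.

\begin{theorem}
\label{series}
If $p$ is $0$, $1$ or a prime, then $\mathbf N_p$ and $\overleftarrow{\mathbf N_p}$ are finitely generated limit varieties of monoids. All these varieties are pairwise distinct.
\end{theorem}

\begin{theorem}
\label{classification}
The limit subvarieties of $\mathbf W_1$ are precisely $\mathbf N_0$, $\overleftarrow{\mathbf N_0}$, $\mathbf N_1$ and $\overleftarrow{\mathbf N_1}$. A subvariety of $\mathbf W_1$ is hereditarily finitely based if and only if it satisfies either $x\approx x^2$, or both the identities
\begin{align}
\label{tau3}
at_1yt_2at_3\,yx\,axy&\approx at_1yt_2at_3\,yxy\,axy,\\
\label{pi}
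xt_1yt_2at_3\,xyz\,axyz&\approx xt_1yt_2at_3\,xyzyxz\,axyz
\end{align}
together with their mirror images.
\end{theorem}

\begin{corollary}
\label{eighteen}
There are exactly eighteen limit varieties of aperiodic monoids: the fourteen mentioned above, $\mathbf N_0$, $\overleftarrow{\mathbf N_0}$, $\mathbf N_1$ and $\overleftarrow{\mathbf N_1}$. A variety of aperiodic monoids is hereditarily finitely based if and only if it contains none of them.
\end{corollary}

The corollary uses the reduction from the preprint~\cite{Gusev-Sapir-25}. The two theorems do not depend on it.

Several of our tools have predecessors. Syntactic monoids were used as generators of limit varieties by O.~Sapir~\cite{Sapir-23}, and Lemma~\ref{containment} follows her method of stable sets of words, which extends~\cite[Lemma~3.3]{Jackson-05}. The alternating identities $\sigma_m$ of Section~\ref{finitely based} are adapted from Jackson and Lee~\cite{Jackson-Lee-18}. For $p=1$, the traces of prefixes used below are classical invariants of band identities; see~\cite[Section~4]{Gusev-Sapir-25}. Our infinite series of identities, like the one in~\cite{Gusev-20}, scatter the letters of one long subword over many blocks.

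There are three more sections. In Section~\ref{preliminaries} we reduce identities to relations between single blocks. Section~\ref{finitely based} gives a sufficient condition for the finite basis property. The results stated above are proved in Section~\ref{proofs}.

\section{Preliminaries}
\label{preliminaries}

We start with two known results. A \emph{band variety} is a monoid variety that satisfies $x\approx x^2$.

\begin{lemma}[\cite{Head-68,Wismath-86}]
\label{known}
Commutative monoid varieties and band varieties are finitely based.\qed
\end{lemma}

\begin{proposition}[{\cite[Sections~2, 7, 8 and Lemma~5.1]{Gusev-Sapir-25}}]
\label{reduction}
The fourteen varieties mentioned in Section~\ref{introduction} are limit varieties. Every other limit variety of aperiodic monoids is contained in $\mathbf W_1$.\qed
\end{proposition}

In the rest of this section and in Section~\ref{finitely based}, \emph{$p$ is either $1$ or a prime}.

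Words are printed in bold, and $\lambda$ is the empty word. We write $\con(\mathbf w)$ for the \emph{content} of $\mathbf w$, that is, its set of letters, and $\occ_x(\mathbf w)$ for the number of occurrences of $x$ in $\mathbf w$. Deleting all letters outside a set $Y$ gives the word $\mathbf w(Y)$. Keeping only the first, respectively the last, occurrence of each letter gives $\ini(\mathbf w)$, respectively $\fin(\mathbf w)$. For $a\in\con(\mathbf w)$, let $\pr_a(\mathbf w)$ be the longest prefix of $\mathbf w$ without $a$. We say that $y$ \emph{precedes} $a$ in $\mathbf w$ if $y$ occurs in $\pr_a(\mathbf w)$.

A letter of $\mathbf w$ is \emph{simple} if it occurs exactly once, and \emph{multiple} otherwise. If $\mathbf w=\mathbf w_0t_1\mathbf w_1\cdots t_m\mathbf w_m$, where $t_1,\dots,t_m$ are all the simple letters, then the possibly empty words $\mathbf w_i$ are the \emph{blocks} of $\mathbf w$. Words $\mathbf u$ and $\mathbf v$ are \emph{similar} if they have the same content and $p$ divides $\occ_x(\mathbf u)-\occ_x(\mathbf v)$ for all $x$. An identity is \emph{balanced} if its sides have the same simple letters in the same order and their corresponding blocks are similar.

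The \emph{trace} $\tr(\mathbf w)$ is the word $\fin(\mathbf w)$ if $p=1$, and the function $x\mapsto\occ_x(\mathbf w)\bmod p$ if $p>1$. Equality of traces is a fully invariant congruence, and $\tr(\mathbf s^p\mathbf w)=\tr(\mathbf w)$ whenever $\con(\mathbf s)\subseteq\con(\mathbf w)$. Words $\mathbf u$ and $\mathbf v$ \emph{agree on} $Y$ if $\tr(\mathbf u(Y))=\tr(\mathbf v(Y))$.

Put $\mathbf B_1=\var\{x\approx x^2\}$ and, for $p>1$,
$$
\mathbf B_p=\var\{x\approx x^{p+1},\ xy\approx xyx^p,\ xzytxy\approx xzytyx\}.
$$
We write $\mathbf u\equiv\mathbf v$ if $\mathbf B_p$ satisfies $\mathbf u\approx\mathbf v$.

\begin{lemma}
\label{sandwich}
Let $\con(\mathbf v\mathbf v')\subseteq\con(\mathbf u)=\con(\mathbf w)$, and let $p$ divide $\occ_x(\mathbf v)-\occ_x(\mathbf v')$ for all $x$. Then $\mathbf u\mathbf v\mathbf w\equiv\mathbf u\mathbf v'\mathbf w$. If $p>1$, then even $\mathbf u\mathbf v\equiv\mathbf u\mathbf v'$.
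\end{lemma}

\begin{proof}
For $p=1$ this is a standard property of bands~\cite{Green-Rees-52}. For $p>1$, the third identity of $\mathbf B_p$ permutes the letters to the right of $\mathbf u$, and the second one inserts and deletes their $p$th powers.
\end{proof}

In particular,
\begin{equation}
\label{flank}
\mathbf k\mathbf w^{p-1}\mathbf w'\mathbf k^p\equiv\mathbf k\quad\text{if $\mathbf w,\mathbf w'$ are similar and }\con(\mathbf w)\subseteq\con(\mathbf k).
\end{equation}

Let $\mathbf W_p$ be the variety defined by
\begin{gather}
\label{exponents}
xyx\approx x^{p+1}yx\approx xyx^{p+1},\\
\label{powers}
(xy)^{p+1}\approx x^{p+1}y^{p+1}
\end{gather}
and, when $p>1$, also by
\begin{equation}
\label{extra}
x^{p+1}y^{p+1}\approx xy^{p+1}x^p,\qquad xz^{p+1}yt^{p+1}xy\approx xz^{p+1}yt^{p+1}yx.
\end{equation}
For $p=1$ this is the variety from Section~\ref{introduction}. By~\eqref{exponents}, any occurrence of a multiple letter $x$ may be replaced by $x^{p+1}$; in particular, $x^2\approx x^{p+2}$ holds. In every $M\in\mathbf W_p$, the $(p+1)$th powers form a submonoid $G(M)\in\mathbf B_p$. \emph{From now on $\mathbf V$ is a subvariety of $\mathbf W_p$.}

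Split the alphabet into two infinite parts, $X$ and $T=\{t_1,t_2,\dots\}$. Let $\overline{\mathbf w}$ be the result of substituting $x^{p+1}$ for each $x\in X$ in $\mathbf w$, and let $\mathbf u\simeq\mathbf v$ stand for the identity $\overline{\mathbf u}\approx\overline{\mathbf v}$. It holds in $M\in\mathbf W_p$ exactly when $\mathbf u$ and $\mathbf v$ have equal values under all evaluations that send $X$ into $G(M)$. So in a valid identity $\mathbf u\simeq\mathbf v$ we may substitute words over $X$ for letters of $X$ and arbitrary words for letters of $T$. We may also replace a subword over $X$ by an $\equiv$-equivalent one. If no letter of $X$ is simple in $\mathbf u$ or in $\mathbf v$, then $\mathbf u\simeq\mathbf v$ is equivalent to $\mathbf u\approx\mathbf v$ within $\mathbf W_p$.

A \emph{context} is a finite, possibly empty, sequence $\mathcal C=(C_1,\dots,C_m)$ of non-empty finite subsets of $X$. Singletons are written as letters, and empty sets that arise in a construction are omitted. We write $\mathcal C\preceq\mathcal D=(D_1,\dots,D_n)$ if $C_i\subseteq D_{f(i)}$ for all $i$ and some non-decreasing map $f$. The context $\mathcal C(Y)$ has the members $C_i\cap Y$. For an endomorphism $\varphi$ of $X^*$, the context $\varphi(\mathcal C)$ has the members $\bigcup_{x\in C_i}\con(\varphi(x))$.

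Put $[\mathcal C]=\mathbf k_1t_1\cdots\mathbf k_mt_m$, where $\mathbf k_i$ is a word with content $C_i$. For $\mathbf u,\mathbf v\in X^*$ with the same content, we write $\mathbf u\sim_{\mathcal C}\mathbf v$ if $\mathbf V$ satisfies
\begin{equation}
\label{relation}
[\mathcal C]\,\mathbf u^p\mathbf q\simeq[\mathcal C]\,\mathbf v^p\mathbf q,\quad\text{where }\con(\mathbf q)=\con(\mathbf u).
\end{equation}

\begin{lemma}
\label{rules}
The relation $\sim_{\mathcal C}$ does not depend on the choice of $\mathbf k_i$ and $\mathbf q$. For words over $X$, the following hold.
\begin{itemize}
\item[\textup{(i)}] The relation $\sim_{\mathcal C}$ is an equivalence containing $\equiv$, and $\mathbf u\sim_{\mathcal C}\mathbf u\mathbf w$ if $\con(\mathbf w)\subseteq\con(\mathbf u)$.
\item[\textup{(ii)}] If $\mathbf u,\mathbf v$ are similar and $\mathbf V$ satisfies $[\mathcal C]\mathbf u\simeq[\mathcal C]\mathbf v$, then $\mathbf u\sim_{\mathcal C}\mathbf v$.
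\item[\textup{(iii)}] If $\mathbf u\sim_{\mathcal C}\mathbf v$, then $\varphi(\mathbf u)\sim_{\varphi(\mathcal C)}\varphi(\mathbf v)$. In particular, $\mathbf u(Y)\sim_{\mathcal C(Y)}\mathbf v(Y)$.
\item[\textup{(iv)}] If $\mathbf u\sim_{\mathcal C}\mathbf v$ and $\mathcal C\preceq(\mathcal D,\con(\mathbf r))$, then $\mathbf r\mathbf u\sim_{\mathcal D}\mathbf r\mathbf v$. The word $\mathbf r$ may be empty.
\item[\textup{(v)}] If $\mathbf u\sim_{\mathcal C}\mathbf v$ and $\con(\mathbf q)=\con(\mathbf u)$, then $\mathbf u^p\mathbf q\mathbf w\sim_{\mathcal C}\mathbf v^p\mathbf q\mathbf w$ for every $\mathbf w$.
\end{itemize}
\end{lemma}

\begin{proof}
To replace $\mathbf q$ by $\mathbf q'$, multiply~\eqref{relation} by $\mathbf q^{p-1}\mathbf q'$ on the right and apply Lemma~\ref{sandwich}.

Let $\mathcal C\preceq(\mathcal D,\con(\mathbf r))$. By~\eqref{flank}, each maximal subword of $[\mathcal D]\mathbf r$ over $X$ is $\equiv$-equivalent to a word that contains the product of those $\mathbf k_i$ which the embedding assigns to it. After these replacements, $[\mathcal D]\mathbf r$ takes the form $\mathbf h_0\mathbf k_1\mathbf h_1\cdots\mathbf k_m\mathbf h_m$. Substituting $\mathbf h_i$ for $t_i$ in~\eqref{relation} and multiplying by $\mathbf h_0$ on the left, we get
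\begin{equation}
\label{embedding}
[\mathcal D]\,\mathbf r\mathbf u^p\mathbf q\simeq[\mathcal D]\,\mathbf r\mathbf v^p\mathbf q.
\end{equation}
The case $\mathcal D=\mathcal C$, $\mathbf r=\lambda$ shows that the choice of $\mathbf k_i$ is immaterial.

In~(i) only the last claim needs a proof, and Lemma~\ref{sandwich} gives $(\mathbf u\mathbf w)^p\mathbf q\equiv\mathbf u^p\mathbf q$. For~(ii), multiply by $\mathbf u^{p-1}\mathbf q$ on the right and use $\mathbf v\mathbf u^{p-1}\mathbf q\equiv\mathbf v^p\mathbf q$. For~(iii), apply $\varphi$ to~\eqref{relation} and delete those $t_i$ for which $\varphi(\mathbf k_i)=\lambda$. Claim~(iv) follows from~\eqref{embedding}, (ii) and~(i). For~(v), multiply~\eqref{relation} by $\mathbf w$ on the right and use~(ii).
\end{proof}

\begin{lemma}
\label{blocks}
Let $\mathbf u=\mathbf u_0t_1\mathbf u_1\cdots t_m\mathbf u_m$ and $\mathbf v=\mathbf v_0t_1\mathbf v_1\cdots t_m\mathbf v_m$, where $\mathbf u_i,\mathbf v_i\in X^*$ are similar for each $i$. Then $\mathbf V$ satisfies $\mathbf u\simeq\mathbf v$ if and only if
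\begin{equation}
\label{left conditions}
\mathbf u_i\sim_{(\con(\mathbf u_0),\dots,\con(\mathbf u_{i-1}))}\mathbf v_i\quad\text{for }i=0,\dots,m
\end{equation}
and, when $p=1$, the same condition holds in $\overleftarrow{\mathbf V}$ for the mirror images of $\mathbf u$ and $\mathbf v$.
\end{lemma}

\begin{proof}
\emph{Necessity.} Fix $i$. We delete all letters of $X\setminus\con(\mathbf u_i)$; by Lemma~\ref{rules}(iv), it suffices to treat the resulting words. By substitutions for $t_1,\dots,t_i$ and a multiplication on the left, surround both $\mathbf u_j$ and $\mathbf v_j$ with two copies of $\mathbf u_j^p$, for each $j<i$. By~\eqref{flank}, both become $\mathbf u_j$. Now delete $t_{i+1},\dots,t_m$, and also $t_{j+1}$ whenever $j<i$ and $\mathbf u_j=\lambda$. Parts~(ii) and~(i) of Lemma~\ref{rules} give~\eqref{left conditions}. The mirror condition follows because $\mathbf W_1$ is self-dual.

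\emph{Sufficiency.} We replace $\mathbf u_i$ by $\mathbf v_i$ for $i=0,\dots,m$ in turn. First replace $\mathbf u_i\equiv\mathbf u_i^p\mathbf u_i$ by $\mathbf u_i^p\mathbf v_i$. This is allowed by Lemma~\ref{sandwich} if $p>1$, and by the mirror form of~\eqref{relation} with $\mathbf q=\mathbf u_i$ if $p=1$. Then~\eqref{left conditions}, with $\mathbf q=\mathbf v_i$, turns $\mathbf u_i^p\mathbf v_i$ into $\mathbf v_i^p\mathbf v_i\equiv\mathbf v_i$.
\end{proof}

Identities that are not balanced are handled with the help of
\begin{align*}
\delta_1&:\ x\approx x^{p+1},&\delta_2&:\ xyzx\approx xyx^pzx,&\delta_3&:\ yx^2\approx x^pyx^2,\\
\delta_4&:\ x^2y\approx x^2yx^p,&\delta_5&:\ x^2\approx x^3,&\delta_6&:\ x^2yx\approx xyx^2.
\end{align*}

\begin{lemma}
\label{balancing}
Let $\mathbf V$ be non-commutative. Then $\mathbf V$ is defined within $\mathbf W_p$ by balanced identities and some of $\delta_1,\dots,\delta_6$. If some identity of $\mathbf V$ is not balanced, then either $\mathbf V$ satisfies $\delta_1$ or $\delta_2$, or $p>1$ and $\mathbf V$ satisfies $\delta_6$.
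\end{lemma}

\begin{proof}
Let $\mathbf u\approx\mathbf v$ hold in $\mathbf V$. We make this identity balanced using only $\mathbf W_p$ and those $\delta_i$ that hold in $\mathbf V$. The second claim will be seen along the way.

Groups in $\mathbf W_p$ lie in $\mathbf B_p$ and so are Abelian. Hence $\mathbf V$ does not consist of groups, and $\con(\mathbf u)=\con(\mathbf v)$. If $\delta_1$ holds, we use it to make all letters multiple. If it fails, then so does $x\approx x^k$ for every $k\ge2$, because $x^k\approx x^{k+p}$ holds. Then $\mathbf u$ and $\mathbf v$ have the same simple letters, and these come in the same order by non-commutativity. So let $\mathbf u_0,\dots,\mathbf u_m$ and $\mathbf v_0,\dots,\mathbf v_m$ be the blocks, separated by $t_1,\dots,t_m$. Fix a multiple letter $x$.

Suppose that $x$ occurs in just one of $\mathbf u_i$ and $\mathbf v_i$. Retain only $x$, $t_i$ and $t_{i+1}$, having first added new letters $t_0$ and $t_{m+1}$ at the ends of both sides. Substitute $x^p$ for $x$ and multiply by $x$ on the left and on the right. By~\eqref{exponents}, the result is $\delta_2$. So we can insert $x^p$ into every block between two blocks that contain $x$. If $x$ first appears before $t_j$ on one side and after $t_j$ on the other, retain $x$ and $t_j$, substitute $x^p$ for $x$ and multiply by $x^2$ on the right. This gives $\delta_3$, which inserts $x^p$ anywhere to the left of an occurrence of $x$. Dually, $\delta_4$ holds if the last blocks containing $x$ do not correspond. Thus we can make $x$ occur in the same blocks on both sides. For $p=1$ nothing more is needed.

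Let $p>1$. If $p$ does not divide $\occ_x(\mathbf u)-\occ_x(\mathbf v)$, then $\delta_5$ holds, since $x^2\approx x^{p+2}$ holds and $p$ is prime. Together with~\eqref{exponents}, it allows arbitrary changes of positive exponents of a multiple letter, and in particular it implies $\delta_6$. Otherwise, suppose that $\occ_x(\mathbf u_i)$ and $\occ_x(\mathbf v_i)$ differ modulo $p$, and take the least such $i$. Then $i<m$. Retaining $x$ and $t=t_{i+1}$ and multiplying by suitable powers of $x$, we get $x^{1+e}tx\approx xtx^{1+e}$ with $0<e<p$. Hence $x^{1+je}tx\approx xtx^{1+je}$ for all $j\ge1$, which gives $\delta_6$. By $\delta_6$ and~\eqref{exponents}, occurrences of $x$ can be transferred between blocks containing $x$. In both cases we can make $\occ_x(\mathbf u_i)$ and $\occ_x(\mathbf v_i)$ congruent modulo $p$ for all $i$.
\end{proof}

The next lemma is the source of all our non-finite basis results.

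\begin{lemma}
\label{short contexts}
Suppose that $\mathbf V$ is finitely based and all its identities are balanced. Then there is a number $k$ with the following property. Whenever $\mathbf u\sim_{\mathcal C}\mathbf v$, there are words $\mathbf u=\mathbf w_0,\mathbf w_1,\dots,\mathbf w_N=\mathbf v$ and subsequences $\mathcal C_j$ of $\mathcal C$ of length at most $k$ such that $\mathbf w_j\sim_{\mathcal C_j}\mathbf w_{j+1}$ for all $j<N$.
\end{lemma}

\begin{proof}
Let $k$ bound the number of blocks in the sides of the identities of a finite basis. Consider a deduction of~\eqref{relation} from this basis. Since all identities of $\mathbf V$ are balanced, every word of the deduction has the simple letters $t_1,\dots,t_m$ in this order, and its blocks have the contents $C_1,\dots,C_m,\con(\mathbf u)$. By Lemma~\ref{rules}(i), the last blocks of the first and the final word are equivalent to $\mathbf u$ and $\mathbf v$ in the empty context. So it suffices to relate the last blocks of two consecutive words.

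These words are $\mathbf a\xi(\mathbf s)\mathbf b$ and $\mathbf a\xi(\mathbf s')\mathbf b$, where $\xi$ is a substitution and
$$
\mathbf s=\mathbf s_0e_1\mathbf s_1\cdots e_r\mathbf s_r,\qquad\mathbf s'=\mathbf s_0'e_1\mathbf s_1'\cdots e_r\mathbf s_r'
$$
are the sides of a basis identity, with simple letters $e_1,\dots,e_r$ and $r<k$. The subwords $\xi(\mathbf s_i)$ and $\xi(\mathbf s_i')$ contain none of $t_1,\dots,t_m$, so they lie in corresponding blocks of our two words. Mark these blocks for $i=0,\dots,r$, and mark the last block too.

Each unmarked block lies inside $\mathbf a$, $\mathbf b$ or some $\xi(e_i)$, at the same place for both words. Since the letters $e_i$ are simple in $\mathbf s$ and $\mathbf s'$, erasing all unmarked blocks leaves a consequence of $\mathbf s\approx\mathbf s'$. By Lemma~\ref{blocks}, the last blocks are equivalent in the context formed by the marked members of $\mathcal C$. There are at most $k$ such members.
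\end{proof}

\section{Finitely based subvarieties of $\mathbf W_p$}
\label{finitely based}

For distinct letters $a,y$, let $\mathcal A_m=\mathcal A_m(a,y)$ be the alternating sequence of these letters that has length $m$ and ends with $a$. Thus
$$
\mathcal A_0=(\,),\quad\mathcal A_1=(a),\quad\mathcal A_2=(y,a),\quad\mathcal A_3=(a,y,a).
$$
Put also $\mathcal A_\infty=(\{a,y\})$. For any context $\mathcal C$ there is a unique $m\le\infty$ such that $\mathcal C(\{a,y\})$ and one of $\mathcal A_m(a,y)$, $\mathcal A_m(y,a)$ embed into each other. We denote it by $\alt_{\mathcal C}(a,y)$.

Let $\sigma_m$, $\tau_i$ and $\pi$ be the identities~\eqref{relation} that express the relations
\begin{align*}
\sigma_m&:\ y^pa\sim_{\mathcal A_m}a^py&&(0\le m\le\infty),\\
\tau_i&:\ yxa\sim_{\mathcal A_i}yxya&&(0\le i\le3),\\
\pi&:\ xyza\sim_{(x,y,a)}xyzyxza&&(\text{for }p=1).
\end{align*}
By Lemma~\ref{rules}(iv), each $\sigma_m$ and each $\tau_i$ implies, within $\mathbf W_p$, the later identities of its series. For $p=1$, the choice $\mathbf q=axy$ or $\mathbf q=axyz$ shows that $\tau_3$ and $\pi$ are equivalent to~\eqref{tau3} and~\eqref{pi} respectively.

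We call $\mathbf V$ \emph{tame} if either $p>1$ and $\mathbf V$ satisfies $\tau_2$, or $p=1$ and $\mathbf V$ satisfies $\tau_3$, $\pi$ and their mirror images. This section is devoted to the following statement.

\begin{proposition}
\label{tame}
Every tame variety is finitely based.
\end{proposition}

We first find out what is preserved when $\tau_i$ or $\pi$ fails. A \emph{test set} is a subset of $X$ with two elements if $p=1$, and with one element if $p>1$.

\begin{lemma}
\label{no tau}
Let $\mathbf V$ violate $\tau_i$, let $\mathbf u\sim_{\mathcal C}\mathbf v$, and let $a,y\in\con(\mathbf u)$ be distinct.
\begin{itemize}
\item[\textup{(i)}] If $p=1$ and $\alt_{\mathcal C}(a,y)\le i+1$, then $y$ precedes $a$ in $\mathbf u$ if and only if it does so in $\mathbf v$.
\item[\textup{(ii)}] Let $Y$ be a test set with $y\in Y$, $a\notin Y$ and $\mathcal C(Y\cup\{a\})\preceq(\mathcal A_i(a,y),Y)$. If $p=1$, assume that both letters of $Y$ precede $a$ in $\mathbf u$. Then $\pr_a(\mathbf u)$ and $\pr_a(\mathbf v)$ agree on $Y$.
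\end{itemize}
\end{lemma}

\begin{proof}
We use Lemma~\ref{rules} throughout.

(i) Otherwise $ya\sim_{\mathcal C(\{a,y\})}ay$, so $\sigma_{i+1}$ holds. Interchanging $a$ and $y$ in $\sigma_{i+1}$, we get $ya\sim_{(\mathcal A_i,y)}ay$. Multiplication by $yx$ on the left gives $yxya\sim_{\mathcal A_i}yxay\sim_{\mathcal A_i}yxa$, which is $\tau_i$.

(ii) Let $\mathbf f=\pr_a(\mathbf u)(Y)$ and $\mathbf g=\pr_a(\mathbf v)(Y)$, and suppose that $\tr(\mathbf f)\ne\tr(\mathbf g)$. Restrict the relation to $Y\cup\{a\}$, multiply it on the left by any word $\mathbf r$ with content $Y$, and discard everything after the first $a$. We get $\mathbf r\mathbf fa\sim_{\mathcal A_i}\mathbf r\mathbf ga$.

Let $p=1$ and $Y=\{x,y\}$. Part~(i) applies to both letters of $Y$, so $\con(\mathbf f)=\con(\mathbf g)=Y$. Hence $\mathbf f$ and $\mathbf g$ end with different letters. For $\mathbf r=yx$, one of $\mathbf r\mathbf f$, $\mathbf r\mathbf g$ is $\equiv$-equivalent to $yx$ and the other to $yxy$. So $\tau_i$ holds, a contradiction.

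Let $p>1$. Varying $\mathbf r$, we obtain $y^ja\sim_{\mathcal A_i}y^{j+e}a$ for all $j\ge1$ and a fixed $e$ with $0<e<p$. As $p$ is prime, $y^pa\sim_{\mathcal A_i}ya$. Then $yxa\equiv yxy^pa\sim_{\mathcal A_i}yxya$, the same contradiction.
\end{proof}

\begin{lemma}
\label{moves}
Let $\mathbf s,\mathbf r,\mathbf r'\in X^*$ have the same content, and let $a\in X$ not occur in them.
\begin{itemize}
\item[\textup{(i)}] If $p=1$, assume that $\mathbf V$ satisfies the mirror image of $\tau_3$. If $\tr(\mathbf r)=\tr(\mathbf r')$, then $\mathbf s\mathbf ra\sim_{\mathcal C}\mathbf s\mathbf r'a$ for every $\mathcal C$.
\item[\textup{(ii)}] If $\mathbf V$ satisfies $\tau_i$, $y\in\con(\mathbf r)$ and $\mathcal A_i(a,y)\preceq\mathcal C$, then $\mathbf s\mathbf ra\sim_{\mathcal C}\mathbf s\mathbf rya$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) For $p>1$ use Lemma~\ref{sandwich}. For $p=1$ it suffices to show that $\mathbf r=\mathbf r_1y\mathbf r_2y\mathbf r_3$ can be replaced by $\mathbf r_1\mathbf r_2y\mathbf r_3$ in the empty context. The mirror image of $\tau_3$ is
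$$
axya\,xy\,t_3at_2yt_1a\simeq axya\,yxy\,t_3at_2yt_1a.
$$
Put $\mathbf q=\mathbf sa$. Substitute $\mathbf s\mathbf r_1$, $\mathbf r_2$, $\mathbf r_3a\mathbf q$ for $a$, $x$, $t_3$ respectively, delete $t_1$ and $t_2$, and multiply by $\mathbf q$ on the right. By Lemma~\ref{sandwich}, the result is $\mathbf s\mathbf r_1\mathbf r_2y\mathbf r_3a\mathbf q\simeq\mathbf s\mathbf ra\mathbf q$.

(ii) Write $\mathbf r=\mathbf r_1y\mathbf r_2$, substitute $\mathbf r_2$ for $x$ in $\tau_i$, and apply Lemma~\ref{rules}(iv) with the left factor $\mathbf s\mathbf r_1$.
\end{proof}

\begin{lemma}
\label{no pi}
Let $p=1$, and let $\mathbf V$ satisfy the mirror image of $\tau_3$ and violate $\pi$. Then $\mathbf V$ violates $\tau_2$. If $\mathbf u\sim_{\mathcal C}\mathbf v$, $\mathcal C(\{x,y,z,a\})=(x,y,a)$ and $\pr_a(\mathbf u)$ agrees with $xyz$ on $\{x,y,z\}$, then so does $\pr_a(\mathbf v)$.
\end{lemma}

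\begin{proof}
Put $\mathbf s=xyz$. If $\tau_2$ held, Lemma~\ref{moves} would give
$$
xyza\equiv\mathbf sxyza\sim\mathbf sxyzya\sim\mathbf syxzya\sim\mathbf syxza
$$
in the context $(x,y,a)$, which is $\pi$. So $\tau_2$ fails.

By Lemma~\ref{no tau}(ii), the words $\pr_a(\mathbf u)$ and $\pr_a(\mathbf v)$ agree on $\{x,z\}$ and on $\{y,z\}$. Thus the trace of $\pr_a(\mathbf v)(\{x,y,z\})$ is $xyz$ or $yxz$. In the second case, restrict the relation to $\{x,y,z,a\}$, multiply by $\mathbf s$ on the left and discard everything after the first $a$. By Lemma~\ref{moves}(i), the result is $\pi$ again.
\end{proof}

Now let $\mathbf V$ be tame. Its \emph{threshold} $h$ is the least $i$ such that $\tau_i$ holds in $\mathbf V$. Fix a context $\mathcal C$. For distinct letters $a,y$, the \emph{$a$-rank} of $y$ is the greatest $i\le3$ with $\mathcal A_i(a,y)\preceq\mathcal C$. The \emph{span} of $a$ is the interval of $\mathcal C$ from the first to the last member containing $a$, both included. Thus the $a$-rank of $y$ is
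\begin{itemize}
\item at least $1$ if and only if $a$ occurs in $\mathcal C$;
\item at least $2$ if and only if $y$ occurs in the span of $a$ or before it;
\item equal to $3$ if and only if $y$ occurs in the span of $a$.
\end{itemize}
A letter is \emph{$a$-free} if its $a$-rank is at least $h$. A test set not containing $a$ is \emph{$a$-rigid} if it has no $a$-free letters and, when $p=1$, has a letter of $a$-rank at most $1$.

\begin{lemma}
\label{rigid}
Let $\mathbf V$ be tame.
\begin{itemize}
\item[\textup{(i)}] Let $\mathbf u\sim_{\mathcal C}\mathbf v$, $a\in\con(\mathbf u)$, and let $Y\subseteq\con(\mathbf u)$ be $a$-rigid. If $p=1$, assume that both letters of $Y$ precede $a$ in $\mathbf u$. Then $\pr_a(\mathbf u)$ and $\pr_a(\mathbf v)$ agree on $Y$.
\item[\textup{(ii)}] Let $\ini(\mathbf u)=\ini(\mathbf v)$. Then $\mathbf u\sim_{\mathcal C}\mathbf v$ if and only if, for every $a\in\con(\mathbf u)$, the words $\pr_a(\mathbf u)$ and $\pr_a(\mathbf v)$ agree on all $a$-rigid subsets of their content.
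\end{itemize}
\end{lemma}

\begin{proof}
(i) Take $y\in Y$ of the greatest $a$-rank $i$. Then $i<h\le3$, so $\tau_i$ fails. The other letter of $Y$, if there is one, has $a$-rank at most $1$. Hence the part of $\mathcal C(Y\cup\{a\})$ up to the last member containing $a$ is empty for $i=0$, is $(a,\dots,a)$ for $i=1$, and is $(y,\dots,y,a,\dots,a)$ for $i=2$. The remaining members are subsets of $Y$. So Lemma~\ref{no tau}(ii) applies.

(ii) Necessity follows from~(i). We prove sufficiency by induction on $|\con(\mathbf u)|$, the case of empty words being trivial. Let $a$ be the last letter of $\ini(\mathbf u)$, and put $\mathbf f=\pr_a(\mathbf u)$, $\mathbf g=\pr_a(\mathbf v)$, $\mathbf s=\mathbf g^p$. By induction, $\mathbf f\sim_{\mathcal C}\mathbf g$. By parts~(i) and~(v) of Lemma~\ref{rules},
$$
\mathbf u\sim_{\mathcal C}\mathbf f^p\mathbf fa\sim_{\mathcal C}\mathbf s\mathbf fa\quad\text{and}\quad\mathbf v\sim_{\mathcal C}\mathbf s\mathbf ga.
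$$
For words with content $\con(\mathbf s)$, write $\mathbf r\leftrightarrow\mathbf r'$ if $\mathbf s\mathbf ra\sim_{\mathcal C}\mathbf s\mathbf r'a$. We need $\mathbf f\leftrightarrow\mathbf g$. By Lemma~\ref{moves}, words with equal traces are related, and $\mathbf r\leftrightarrow\mathbf ry$ for each $a$-free $y\in\con(\mathbf r)$. This settles the case $p>1$, because the traces of $\mathbf f$ and $\mathbf g$ differ at $a$-free letters only.

Let $p=1$. We can pass from $\fin(\mathbf f)$ to $\fin(\mathbf g)$ by transposing adjacent letters that these two words order differently. So it suffices to prove $\mathbf r_1xy\mathbf r_2\leftrightarrow\mathbf r_1yx\mathbf r_2$ when $\{x,y\}$ is not $a$-rigid. If one of $x,y$ is $a$-free, then appending it to both words makes their traces equal. Otherwise both letters have $a$-rank at least $2$, and by symmetry we may assume that $(x,y,a)\preceq\mathcal C$. Substituting $\mathbf r_2$ for $z$ in $\pi$ and multiplying by $\mathbf s\mathbf r_1$ on the left gives $\mathbf r_1xy\mathbf r_2\leftrightarrow\mathbf r_1xy\mathbf r_2yx\mathbf r_2$. The last word has the same trace as $\mathbf r_1yx\mathbf r_2$.
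\end{proof}

It remains to control changes in the order of first occurrences.

\begin{lemma}
\label{determined}
Let $\mathbf V\subseteq\mathbf V'$ be tame subvarieties of $\mathbf W_p$ that have the same threshold $h$ and satisfy the same identities $\sigma_m$. Then their relations $\sim_{\mathcal C}$ and $\sim'_{\mathcal C}$ coincide for every $\mathcal C$.
\end{lemma}

\begin{proof}
The two varieties have the same free letters and rigid sets, and $\sim'_{\mathcal C}$ is contained in $\sim_{\mathcal C}$. Let $\mathbf u\sim_{\mathcal C}\mathbf v$. We prove $\mathbf u\sim'_{\mathcal C}\mathbf v$ by induction on the number of pairs of letters that $\ini(\mathbf u)$ and $\ini(\mathbf v)$ order differently. If there are none, Lemma~\ref{rigid}(ii) applies.

Otherwise $\ini(\mathbf u)$ has a subword $ba$ such that $a$ precedes $b$ in $\mathbf v$. Put $m=\alt_{\mathcal C}(a,b)$. Restricting the relation to $\{a,b\}$ and substituting $a^p,b^p$ for $a,b$, we see that $\mathbf V$ satisfies $\sigma_m$. Hence so does $\mathbf V'$, and
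\begin{equation}
\label{swap}
b^pa\sim'_{\mathcal C}a^pb.
\end{equation}
If $p=1$ and $h\ge1$, then $m\ge h+1$ by Lemma~\ref{no tau}(i). Therefore $b$ is $a$-free whenever $p=1$. If $p>1$ and $b$ is not $a$-free, then $p$ divides $\occ_b(\pr_a(\mathbf u))$ by Lemma~\ref{rigid}(i), because $b$ does not occur in $\pr_a(\mathbf v)$.

Put $\mathbf f=\pr_b(\mathbf u)$, $Z=\con(\mathbf f)$ and $\mathbf g=\pr_a(\mathbf u)(Z)$. Let $\psi$ be the substitution of $a$ for $b$, and let $\mathcal D=\psi(\mathcal C)$. We call a letter of $Z$ \emph{jointly free}, or a subset of $Z$ \emph{jointly rigid}, if it is $a$-free, or $a$-rigid, with respect to $\mathcal D$. Without the word ``jointly'', these notions refer to $\mathcal C$.

\smallskip

\emph{Step} 1: \emph{$\mathbf f$ and $\mathbf g$ agree on all jointly rigid sets.} By Lemma~\ref{rules},
$$
\mathbf u(Z\cup\{a\})\sim_{\mathcal D}\mathbf v(Z\cup\{a\}),\qquad\psi(\mathbf u(Z\cup\{a,b\}))\sim_{\mathcal D}\psi(\mathbf v(Z\cup\{a,b\})).
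$$
The prefixes $\pr_a$ of the two left-hand words are $\mathbf g$ and $\mathbf f$. Those of the two right-hand words coincide, because $a$ precedes $b$ in $\mathbf v$. Now apply Lemma~\ref{rigid}(i) twice.

\smallskip

\emph{Step} 2: \emph{a letter of $Z$ is jointly free if and only if it is $a$-free or $b$-free.} For $h\le2$ this is clear from the description of ranks. If $h=3$, then $p=1$ and $m\ge4$. So the spans of $a$ and $b$ in $\mathcal C$ intersect, and their union is the span of $a$ in $\mathcal D$.

\smallskip

\emph{Step} 3: \emph{some word $\mathbf r$ with content $Z$ agrees with $\mathbf f$ on all $b$-rigid subsets of $Z$ and with $\mathbf g$ on all $a$-rigid subsets of $Z$.} Let $p>1$. A singleton that is both $a$-rigid and $b$-rigid is jointly rigid by Step~2. So by Step~1 the prescribed residues are compatible.

Let $p=1$. If $h\ge1$, then $m\ge2$, so both $a$ and $b$ occur in $\mathcal C$. Hence for $h\le1$ there are no $a$-rigid or $b$-rigid sets. Let $h\ge2$. The present claim and the conclusions of Steps~1 and~2 are symmetric in the pairs $(a,\mathbf g)$ and $(b,\mathbf f)$. We may therefore assume that the span of $b$ does not end before that of $a$.

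Let $U\subseteq Z$ consist of the letters of $b$-rank $1$. These are exactly the letters of $Z$ that have $a$-rank $1$ with respect to $\mathcal D$. Thus all two-element subsets of $U$ are jointly rigid, and $\fin(\mathbf f)$ and $\fin(\mathbf g)$ order $U$ in the same way. Let $E\subseteq Z$ consist of the letters that are $a$-free but not $b$-free. Their $a$-rank, and so their $b$-rank, is at least $2$, whence $E\cap U=\varnothing$.

Obtain $\mathbf r$ from $\fin(\mathbf g)$ by moving each letter of $E$ so that it stands relative to the letters of $U$ as it does in $\fin(\mathbf f)$. An $a$-rigid set misses $E$, so $\mathbf r$ agrees with $\mathbf g$ on it. A $b$-rigid set contains a letter of $U$. If its other letter lies in $E$, then $\mathbf r$ agrees with $\mathbf f$ on it by construction. If not, the set is jointly rigid by Step~2, and $\mathbf r$ agrees on it with $\mathbf g$ and hence with $\mathbf f$.

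\smallskip

\emph{Step} 4. Put
$$
\mathbf u'=(\mathbf f^p\mathbf r\,b^pa)^p\,\mathbf u,\qquad\mathbf u''=(\mathbf f^p\mathbf r\,a^pb)^p\,\mathbf u.
$$
Then $\ini(\mathbf u')=\ini(\mathbf u)$. For a letter $c\ne a,b$ of $\mathbf u$, the words $\pr_c(\mathbf u')$ and $\pr_c(\mathbf u)$ have the same trace. Further, $\pr_b(\mathbf u')=\mathbf f^p\mathbf r$ and $\pr_a(\mathbf u')=\mathbf f^p\mathbf rb^p$. By Step~3 and the remarks on $b$ that follow~\eqref{swap}, the condition of Lemma~\ref{rigid}(ii) holds for $\mathbf u$ and $\mathbf u'$. So $\mathbf u\sim'_{\mathcal C}\mathbf u'$.

The word $\mathbf u$ has a prefix with content $Z\cup\{a,b\}$. Hence~\eqref{swap} and parts~(iv) and~(v) of Lemma~\ref{rules} give $\mathbf u'\sim'_{\mathcal C}\mathbf u''$. In particular, $\mathbf u''\sim_{\mathcal C}\mathbf v$. Since $\ini(\mathbf u'')$ arises from $\ini(\mathbf u)$ by transposing $b$ and $a$, the induction hypothesis gives $\mathbf u''\sim'_{\mathcal C}\mathbf v$.
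\end{proof}

\begin{proof}[Proof of Proposition~\ref{tame}]
Let $\mathbf V$ be tame. By Lemma~\ref{known}, we may assume that it is non-commutative. Consider all the identities $\delta_j$, $\sigma_m$, $\tau_i$ and, when $p=1$, also $\pi$ and the mirror images of $\sigma_m$, $\tau_i$, $\pi$. Let $\mathbf V'$ be defined within $\mathbf W_p$ by those of them that hold in $\mathbf V$. Among the $\sigma_m$, and among their mirror images, only the one with the least index is needed. So $\mathbf V'$ is finitely based.

Lemma~\ref{determined} applies to $\mathbf V\subseteq\mathbf V'$ and, when $p=1$, to the dual varieties. By Lemma~\ref{blocks}, every balanced identity of $\mathbf V$ holds in $\mathbf V'$. Lemma~\ref{balancing} now gives $\mathbf V=\mathbf V'$.
\end{proof}

\section{Proofs of Theorems~\ref{series} and~\ref{classification}}
\label{proofs}

As before, $p$ is $1$ or a prime. The variety $\mathbf N_0$ is treated with $p=1$. Put $d=3$ if $p=1$, and $d=2$ if $p>1$.

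Each word of $L_0$ or $L_p$ consists of a \emph{head}, which ends with the last letter from $T$, and a \emph{tail}. A word $\mathbf w$ over $\{a,x,y,z\}$ is a tail for $L_0$ exactly when it contains $a$ and $\tr(\pr_a(\mathbf w))=xyz$. The same description holds for $L_1$ with the alphabet $\{a,x,y\}$ and the trace $yx$, and for $L_p$, $p>1$, with the alphabet $\{a,y\}$ and the trace $\tr(y)$.

For $n\ge2$, put $\mathbf z=z_1\cdots z_n$ and define a context $\mathcal K_n$ and words $\mathbf u_n,\mathbf v_n$ by the table
$$
\begin{array}{c|c|c|c}
&\mathcal K_n&\mathbf u_n&\mathbf v_n\\\hline
\mathbf N_0&(z_1,\dots,z_n,a)&\mathbf za&\mathbf zz_1a\\
\mathbf N_1&(b,a,b,z_1,\dots,z_n,a,z_1,\dots,z_n,b)&\mathbf zxb\mathbf za&\mathbf zx\mathbf za\mathbf zxb\\
\mathbf N_p,\ p>1&(a,z_1,\dots,z_n,b)&\mathbf zb^p\mathbf za&\mathbf z^2a^p\mathbf z^{p-1}b
\end{array}
$$

\begin{lemma}
\label{identities of N}
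None of $\mathbf N_0$, $\mathbf N_p$ is a band variety, and the following hold.
\begin{itemize}
\item[\textup{(i)}] $\mathbf N_p\subseteq\mathbf W_p$, and $\mathbf N_p$ violates $\tau_d$ but satisfies its mirror image. The variety $\mathbf N_1$ satisfies $\pi$ and its mirror image.
\item[\textup{(ii)}] $\mathbf N_0\subseteq\mathbf W_1$, and $\mathbf N_0$ violates $\pi$ but satisfies $\tau_3$ and the mirror images of $\tau_3$ and $\pi$.
\item[\textup{(iii)}] In each of these varieties, $\mathbf u_n\sim_{\mathcal K_n}\mathbf v_n$ for all $n\ge2$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $L$ be the language in question. Its syntactic monoid satisfies $\mathbf s\approx\mathbf s'$ if and only if $\mathbf c\xi(\mathbf s)\mathbf c'\in L$ is equivalent to $\mathbf c\xi(\mathbf s')\mathbf c'\in L$ for all words $\mathbf c,\mathbf c'$ and substitutions $\xi$. Doubling $t_1$ takes every word out of $L$, so $x\approx x^2$ fails. The left-hand side of $\tau_d$ lies in $L_p$ and the right-hand side does not; here $x$ is to be deleted if $p>1$. The same is true of $\pi$ and $L_0$.

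Each identity to be verified replaces a subword $\mathbf r$ by a similar word $\mathbf r'$ with the same trace, and the letters of $\mathbf r$ are multiple on both sides. Suppose that one of the two words $\mathbf c\xi(\mathbf s)\mathbf c'$, $\mathbf c\xi(\mathbf s')\mathbf c'$ lies in $L$, and name the subwords so that it is the one with $\xi(\mathbf r)$. Then $\xi(\mathbf r)$ has no letters from $T$. Hence the other word lies in $L$ too, except possibly when the first $a$ of the tail belongs to this occurrence of $\xi(\mathbf r)$. We assume that it does. It then suffices to show that
\begin{equation}
\label{goal}
\tr(\pr_a(\xi(\mathbf r)))=\tr(\pr_a(\xi(\mathbf r'))).
\end{equation}
This is automatic if $\ini(\mathbf r)=\ini(\mathbf r')$ and $\tr(\pr_c(\mathbf r))=\tr(\pr_c(\mathbf r'))$ for all $c\in\con(\mathbf r)$. This covers~\eqref{exponents}--\eqref{extra} and all the mirror images in the statement.

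The remaining identities express relations $\mathbf u\sim_{\mathcal C}\mathbf v$. Put $\varphi(c)=\xi(c)^{p+1}$ for $c\in X$. Then~\eqref{goal} says that $\pr_a(\varphi(\mathbf u))$ and $\pr_a(\varphi(\mathbf v))$ have the same trace. Call a letter of $\mathbf u$ \emph{active} if its image contains $a$. At least one letter is active. We may assume that the longest common prefix of $\mathbf u$ and $\mathbf v$ has no active letters, since otherwise~\eqref{goal} is trivial.

By our assumption on the first $a$ of the tail, every occurrence of an active letter in $[\mathcal C]$ is mapped into the head. So are all occurrences of letters of $X$ to its left. The image of each of these letters is a power of a single letter, and for an active letter it is a positive power of $a$.

\emph{The identity $\pi$ in $\mathbf N_1$.} Only $a$ is active. So $\varphi(x)$ and $\varphi(y)$ are powers of $y$, and $\varphi(xyzyxz)=\varphi(xyz)^2$.

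\emph{The identity $\tau_3$ in $\mathbf N_0$.} Only $a$ is active. The head has just one segment $a^+$, and $\varphi(y)$ occurs inside it. Since $y$ is not active, $\varphi(y)=\lambda$.

\emph{Claim} (iii) \emph{for $\mathbf N_0$.} Only $a$ is active. All the words $\varphi(z_i)$ occur in the head and so do not contain $z$. But in a word of $L_0$ the letter just before the first $a$ of the tail is $z$. Hence $\varphi(\mathbf z)=\lambda$.

\emph{Claim} (iii) \emph{for $\mathbf N_1$.} Only $a$ and $b$ can be active. We have $\mathcal K_n(\{a,b\})=(b,a,b,a,b)$, and the head has no scattered subword $yay$. Hence $\varphi(a)$ and $\varphi(b)$ are both powers of $a$, possibly empty. If $\varphi(b)=\lambda$, both prefixes in~\eqref{goal} equal $\varphi(\mathbf zx\mathbf z)$. If $\varphi(a)=\lambda$, they are $\varphi(\mathbf zx)$ and $\varphi(\mathbf zx\mathbf z\mathbf zx)$, which have the same trace. If both letters are active, then each $\varphi(z_i)$ is a power of $y$ that occurs in the head on both sides of an $a$. So $\varphi(\mathbf z)=\lambda$, and both prefixes equal $\varphi(x)$.

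\emph{Claim} (iii) \emph{for $p>1$.} Again only $a$ and $b$ can be active. If only $a$ is, the prefixes are $\varphi(\mathbf zb^p\mathbf z)$ and $\varphi(\mathbf z^2)$. If only $b$ is, they are $\varphi(\mathbf z)$ and $\varphi(\mathbf z^2a^p\mathbf z^{p-1})$. In both cases the traces are equal. If both letters are active, each $\varphi(z_i)$ occurs inside the only segment $a^+$ of the head and so is empty. Then both prefixes are empty.
\end{proof}

\begin{lemma}
\label{all balanced}
If $\mathbf V\subseteq\mathbf W_p$ is not a band variety and violates $\tau_1$, then all identities of $\mathbf V$ are balanced.
\end{lemma}

\begin{proof}
A commutative subvariety of $\mathbf W_p$ satisfies every balanced identity, and so $\tau_1$. Thus Lemma~\ref{balancing} applies, and we exclude its three alternatives.

Put $\mathbf q=axy$. If $\delta_2$ holds, then $\tau_1$ follows, since by Lemma~\ref{sandwich}
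$$
at_1(yxa)^p\mathbf q\simeq at_1a^p(yxa)^p\mathbf q\simeq at_1a^p(yxya)^p\mathbf q\simeq at_1(yxya)^p\mathbf q.
$$
For $p=1$, the identity $\delta_1$ fails by hypothesis. For $p>1$, it gives $\mathbf V\subseteq\mathbf B_p$ and hence $\delta_2$. Finally, if $p>1$ and $\delta_6$ holds, then
$$
yxyay\equiv yxy^{p+1}ay\simeq yxy^pay^2\equiv yxay^2,
$$
and parts~(ii) and~(i) of Lemma~\ref{rules} give $\tau_0$, hence $\tau_1$.
\end{proof}

\begin{lemma}
\label{containment}
Suppose that $\mathbf V\subseteq\mathbf W_p$ is not a band variety.
\begin{itemize}
\item[\textup{(i)}] If $\mathbf V$ violates $\tau_d$, then $\mathbf N_p\subseteq\mathbf V$.
\item[\textup{(ii)}] If $p=1$ and $\mathbf V$ violates $\pi$ but satisfies the mirror image of $\tau_3$, then $\mathbf N_0\subseteq\mathbf V$.
\end{itemize}
\end{lemma}

\begin{proof}
Put $L=L_p$, $\mathcal C=\mathcal A_d(a,y)$ in case~(i), and $L=L_0$, $\mathcal C=(x,y,a)$ in case~(ii). In both cases $\tau_1$ fails; in the second one this follows from Lemma~\ref{no pi}. So all identities of $\mathbf V$ are balanced.

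Let $\mathbf u\in L$, and let $\mathbf V$ satisfy $\mathbf u\approx\mathbf v$. The identity $\overline{\mathbf u}\approx\overline{\mathbf v}$ is balanced. Hence $\mathbf v$ consists of a head of the required form and a word $\mathbf w'$ similar to the tail $\mathbf w$ of $\mathbf u$. By Lemma~\ref{blocks}, $\mathbf w\sim_{\mathcal C}\mathbf w'$. By Lemma~\ref{no tau}(ii) or Lemma~\ref{no pi}, the words $\pr_a(\mathbf w)$ and $\pr_a(\mathbf w')$ have the same trace. Thus $\mathbf v\in L$.

So $L$ is a union of classes of the fully invariant congruence of $\mathbf V$. Its syntactic monoid is therefore a quotient of a free monoid of the variety $\mathbf V$.
\end{proof}

\begin{proposition}
\label{NFB}
The varieties $\mathbf N_0$ and $\mathbf N_p$ are non-finitely based.
\end{proposition}

\begin{proof}
Suppose that one of them is finitely based. All its identities are balanced, by Lemmas~\ref{identities of N}, \ref{no pi} and~\ref{all balanced}. Take $k$ from Lemma~\ref{short contexts} and put $n=k+3$. By Lemma~\ref{identities of N}(iii), there are words $\mathbf u_n=\mathbf w_0,\dots,\mathbf w_N=\mathbf v_n$ with $\mathbf w_j\sim_{\mathcal C_j}\mathbf w_{j+1}$, where each $\mathcal C_j$ is a subsequence of $\mathcal K_n$ that misses at least three of the letters $z_1,\dots,z_n$. By Lemma~\ref{rules}(iv), $\mathbf u_n\sim_{\mathcal K_n}\mathbf w_j$ for all $j$.

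\smallskip

\emph{Case} 1: the variety is $\mathbf N_p$, so $\tau_d$ fails. The letter $b$ precedes $a$ in $\mathbf u_n$ but not in $\mathbf v_n$. Choose $j$ such that $b$ precedes $a$ in $\mathbf w_j$ but not in $\mathbf w_{j+1}$, and a letter $z_l$ missing from $\mathcal C_j$. Put $Y=\{x,z_l\}$ if $p=1$, and $Y=\{z_l\}$ if $p>1$.

For $c\in\{a,b\}$ we have $\mathcal K_n(Y\cup\{c\})\preceq(\mathcal A_d(c,z_l),Y)$. Indeed, these two contexts are $(a,z_l,a,z_l)$ and $(b,b,z_l,z_l,b)$ if $p=1$, and $(a,z_l)$ and $(z_l,b)$ if $p>1$. By Lemma~\ref{no tau}(ii), the word $\pr_b(\mathbf w_j)$ agrees with $\pr_b(\mathbf u_n)$ on $Y$, and $\pr_a(\mathbf w_{j+1})$ agrees with $\pr_a(\mathbf u_n)$ on $Y$. The table shows that $\pr_b(\mathbf u_n)$ and $\pr_a(\mathbf u_n)$ do not agree on $Y$. Thus
$$
\mathbf f=\pr_b(\mathbf w_j)(Y)\quad\text{and}\quad\mathbf g=\pr_a(\mathbf w_{j+1})(Y)
$$
have different traces, and for $p=1$ both have content $Y$.

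Let $\psi$ delete the letters outside $Y\cup\{a,b\}$ and substitute $a$ for $b$. No letter of $Y$ occurs in $\mathcal C_j$, so $\psi(\mathbf w_j)\sim_{(a)}\psi(\mathbf w_{j+1})$. The prefixes $\pr_a$ of these two words are $\mathbf f$ and $\mathbf g$. This contradicts Lemma~\ref{no tau}(ii).

\smallskip

\emph{Case} 2: the variety is $\mathbf N_0$, so $\pi$ and $\tau_2$ fail. By Lemma~\ref{no tau}(i), all of $z_1,\dots,z_n$ precede $a$ in every $\mathbf w_j$. Put $\mathbf f_j=\fin(\pr_a(\mathbf w_j))$. Then $\mathbf f_0$ starts with $z_1$ and $\mathbf f_N$ does not. Choose $j$ such that $\mathbf f_j$ starts with $z_1$ and $\mathbf f_{j+1}$ starts with $z_i$, $i\ne1$. Choose $l\notin\{1,i\}$ such that $z_l$ is missing from $\mathcal C_j$. Then $\mathbf w_j\sim_{\mathcal D}\mathbf w_{j+1}$, where $\mathcal D$ is $\mathcal K_n$ without $z_l$.

We have $\mathcal D(\{z_i,z_l,a\})=(z_i,a)$. So $\mathbf f_j$ and $\mathbf f_{j+1}$ agree on $\{z_i,z_l\}$ by Lemma~\ref{no tau}(ii), whence $\mathbf f_j(\{z_1,z_i,z_l\})=z_1z_iz_l$. Since $\mathcal D(\{z_1,z_i,z_l,a\})=(z_1,z_i,a)$, Lemma~\ref{no pi} shows that $z_1$ stands before $z_i$ in $\mathbf f_{j+1}$. This contradicts the choice of $i$.
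\end{proof}

\begin{proof}[Proof of Theorem~\ref{series}]
The varieties $\mathbf N_0$ and $\mathbf N_p$ are finitely generated by definition and non-finitely based by Proposition~\ref{NFB}. By Lemmas~\ref{identities of N} and~\ref{containment}, each of their proper subvarieties is a band variety or is tame. Such a subvariety is finitely based by Lemma~\ref{known} or Proposition~\ref{tame}. So $\mathbf N_0$, $\mathbf N_p$ and their duals are limit varieties.

Each of $\mathbf N_0$, $\overleftarrow{\mathbf N_0}$, $\mathbf N_1$, $\overleftarrow{\mathbf N_1}$ violates exactly one of $\pi$, $\tau_3$ and their mirror images, a different one in each case. All four satisfy $x^2\approx x^3$. For a prime $p$, the variety $\mathbf N_p$ and its dual satisfy $x^2\approx x^{p+2}$ but not the unbalanced identity $x^2\approx x^3$. This separates them from the varieties with other indices. They differ from each other by Lemma~\ref{identities of N}(i).
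\end{proof}

\begin{proof}[Proof of Theorem~\ref{classification}]
Band varieties and tame varieties are hereditarily finitely based by Lemma~\ref{known} and Proposition~\ref{tame}. Let $\mathbf V\subseteq\mathbf W_1$ be of neither kind. We apply Lemma~\ref{containment} to $\mathbf V$ and to its dual. If $\mathbf V$ violates $\tau_3$ or its mirror image, then it contains $\mathbf N_1$ or $\overleftarrow{\mathbf N_1}$. Otherwise it violates $\pi$ or its mirror image, and so contains $\mathbf N_0$ or $\overleftarrow{\mathbf N_0}$. Both claims now follow from Theorem~\ref{series}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{eighteen}]
The monoids in $\mathbf W_1$ are aperiodic. By Proposition~\ref{reduction} and Theorem~\ref{classification}, the first claim only requires checking that our four varieties are not among the fourteen. We use the list in~\cite[Section~2]{Gusev-Sapir-25}.

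The two varieties of Jackson, $\mathbf J$ and $\overleftarrow{\mathbf J}$ satisfy $x^2y^2\approx y^2x^2$. This identity fails in our varieties by Lemma~\ref{no tau}(i). The four varieties from~\cite{Gusev-Li-Zhang-25} satisfy the unbalanced identity $xyxz\approx xyxzx$ or its mirror image, while all identities of our varieties are balanced. Each of the other six contains, up to duality, one of the monoids denoted in~\cite{Gusev-Sapir-25} by $A^1$, $A_0^1$ and $K^1$. These monoids have idempotents $e,f$ with $ef\ne0=fe$, so they violate $(xy)^2\approx x^2y^2$ and lie outside $\mathbf W_1$.

The second claim follows from the first by Zorn's lemma.
\end{proof}

\end{document}
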